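\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cant}{\mathbf{C}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\DIM}{\mathrm{DIM}}
\newcommand{\DIMstr}{\mathrm{DIM}_{\mathrm{str}}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\bfSigma}{\boldsymbol{\Sigma}}
\newcommand{\bfPi}{\boldsymbol{\Pi}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
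\numberwithin{equation}{section}

\title{\bf The Exact Arithmetical Complexity of Dimension Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
An infinite binary sequence $X$ has a constructive dimension $\dim(X)$ and a constructive strong dimension $\Dim(X)$. For every set $A$ of pairs of reals, every oracle $Z$, and every $n$, we determine when the class of all $X$ with $(\dim(X),\Dim(X))\in A$ is $\Sigma^0_n$ relative to $Z$. The answer takes one form if $Z$ computes the halting problem and another if it does not.

Hitchcock, Lutz, and Terwijn asked whether the class of sequences of strong dimension $\alpha<1$ fails to be $\Pi^0_3$. We show that it is never even $\Sigma^0_4$. For $\Delta^0_4$-computable $\alpha$ it is properly $\Pi^0_4$, and it is $\Pi^0_3$ relative to exactly those oracles that compute the halting problem.

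We also characterize the reals $\alpha$ for which the class of sequences of dimension $\alpha$ is $\Pi^0_3$. They include all $\Delta^0_3$-computable reals and some reals that are not arithmetical.
\end{abstract}

\section{Introduction}

The constructive dimension $\dim(X)$ of Lutz \cite{Lutz} and the constructive strong dimension $\Dim(X)$ of Athreya, Hitchcock, Lutz, and Mayordomo \cite{AHLM} are the effective counterparts of Hausdorff and packing dimension. They measure the lower and the upper density of algorithmic information in a binary sequence $X$. Many classes in algorithmic information theory are defined from these two numbers, the simplest being
\[
\DIM^\alpha=\{X\mid \dim(X)=\alpha\},\qquad \DIMstr^\alpha=\{X\mid \Dim(X)=\alpha\}.
\]

Hitchcock, Lutz, and Terwijn \cite{HLT} found the Borel complexity of these classes. For $\Delta^0_2$-computable $\alpha$ they also placed $\DIM^\alpha$ in the arithmetical hierarchy: it is properly $\Pi^0_2$ if $\alpha=0$ and properly $\Pi^0_3$ otherwise. For strong dimension they left a gap. If $\alpha<1$ is $\Delta^0_2$-computable, their results show that $\DIMstr^\alpha$ is $\Pi^0_4$, is $\bfPi^0_3$-complete, and lies at the third level of an intermediate hierarchy that they introduced. They asked whether it fails to be $\Pi^0_3$ \cite[end of Section~4]{HLT}. Wadge reductions cannot decide this, since the class is $\bfPi^0_3$. For $\alpha=0$ the question yields to the category argument of Shoenfield presented in \cite{HLT}, but we know of no answer in the literature for general $\alpha$, and of no lower bound at the fourth level.

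We classify all classes defined from the two dimensions. Two facts give the upper bounds: for rational $p$ and $q$, the statement $\dim(X)>p$ is $\Sigma^0_2$, while $\Dim(X)<q$ is $\Sigma^0_3$ and is $\Sigma^0_2$ relative to $\emptyset'$. Other classes can be built from these by effective unions and differences, and counting quantifiers bounds their complexity. Our main result, Theorem~\ref{th:main}, says that for every set $A$, at every level, and relative to every oracle, the class
\[
\{X\mid (\dim(X),\Dim(X))\in A\}
\]
has no simpler definition than the best one obtained in this way. Its complexity can therefore be read off from $A$.

In particular,
\begin{equation}\label{eq:intro}
\DIMstr^\alpha\notin\Sigma^0_4(Z)\qquad\text{for all $\alpha\in[0,1)$ and all $Z\not\geq_T\emptyset'$.}
\end{equation}
This answers the question, and it is optimal in both the level and the oracle: if $\alpha$ is $\Delta^0_4$-computable, then $\DIMstr^\alpha$ is both $\Pi^0_4$ and $\Pi^0_3(\emptyset')$. The theorem also replaces the hypothesis on $\alpha$ in \cite{HLT} by necessary and sufficient conditions. It shows further that, on classes defined by strong dimension, level $n$ of the intermediate hierarchy coincides with level $n+1$ of the arithmetical hierarchy for all $n\geq 2$.

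The lower bounds come from jump inversion, in the style of Friedberg \cite{Friedberg}, with both dimensions prescribed. The main step is a double jump inversion relative to an arbitrary $Z\not\geq_T\emptyset'$. It uses forcing with bushy trees, a method due to Kumabe \cite{KL,KM} that Greenberg and Miller \cite{GM} applied to effective Hausdorff dimension. Downey and Greenberg \cite{DG} used a different tree forcing to control strong dimension. The new feature here is that our trees must have short descriptions without the oracle. The usual union lemma for small sets is then unavailable, and we prove a substitute from the hypothesis $Z\not\geq_T\emptyset'$. To pass from jump inversion to definability we use a theorem of Callard and Hoyrup \cite{CH}, which is the effective form of results of Saint Raymond \cite{SR} and de Brecht \cite{dB}.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:borel} describes the hierarchies that we need. Section~\ref{sec:class} proves the classification and applies it to $\DIM^\alpha$ and $\DIMstr^\alpha$. Section~\ref{sec:other} treats some further classes.

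\section{Background on Dimension and Definability}\label{sec:background}

Cantor space is denoted by $\Cant$, its uniform measure by $\mu$, and the empty string by $\lambda$. We write $X\restr n$ for the first $n$ bits of $X$ and $\sqsubseteq$ for the prefix relation. Sequences are identified with subsets of $\N$. The letters $p,q,r,t,\eps$ always denote rationals. See \cite{DH} for the standard facts recalled below.

\subsection{Constructive Dimensions}

Let $K(w)$ and $K(w\mid v)$ be prefix-free Kolmogorov complexity and its conditional version. They are never relativized to an oracle in this paper. Both are computably approximable from above. Since $\sum_w2^{-K(w)}\leq1$, at most $2^x$ strings have $K(w)\leq x$. By theorems of Mayordomo \cite{May} and of Athreya et al.\ \cite{AHLM},
\begin{equation}\label{eq:K}
\dim(X)=\liminf_{n\to\infty}\frac{K(X\restr n)}{n},\qquad
\Dim(X)=\limsup_{n\to\infty}\frac{K(X\restr n)}{n},
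\end{equation}
and these may be taken as the definitions. Put
\[
\D=\{(a,b)\mid 0\leq a\leq b\leq1\},\qquad \delta(X)=(\dim(X),\Dim(X))\in\D .
\]
For $E\subseteq[0,1]$, let $\DIM^E=\{X\mid\dim(X)\in E\}$ and $\DIMstr^E=\{X\mid\Dim(X)\in E\}$.

\subsection{Oracles and Jumps}

We write $\Sigma^0_n(Z)$ and $\Pi^0_n(Z)$ for the levels of the arithmetical hierarchy relative to $Z$. Their unions over all $Z$ are the Borel classes $\bfSigma^0_n$ and $\bfPi^0_n$. A real is \emph{$\Delta^0_n$-computable} if it is computable from $\emptyset^{(n-1)}$.

One query to the $k$th jump decides the innermost $k$ quantifiers of a formula. Hence, for $n,k\geq1$ and every $\Sigma^0_{n+k}(Z)$ class $\cX$ in $\Cant$ or $\N^\N$, there is a $\Sigma^0_n$ class $\cY$ such that
\begin{equation}\label{eq:normal}
X\in\cX\iff (X\oplus Z)^{(k)}\in\cY .
\end{equation}

\section{Borel Hierarchies}\label{sec:borel}

\subsection{The Intermediate Hierarchy}

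In \cite{HLT}, the classes $\Sigma^0_n[\mathcal P]$ and $\Pi^0_n[\mathcal P]$ are defined by $n$ alternating quantifiers followed by $P(k_n,\dots,k_2,X\restr k_1)$, where $P$ belongs to the family of predicates $\mathcal P$. The intermediate levels, such as $\Pi^0_2[\Pi^0_1]$ and $\Pi^0_3[\Sigma^0_1]$, arise when an innermost $\forall k_1$ is followed by a c.e.\ predicate, or an innermost $\exists k_1$ by a co-c.e.\ one. A standard observation about trees identifies them.

\begin{proposition}\label{prop:inter}
The intermediate levels are the classes $\Sigma^0_n(\emptyset')$ and $\Pi^0_n(\emptyset')$.
\end{proposition}

\begin{proof}
Every c.e.\ or co-c.e.\ predicate is computable from $\emptyset'$. Conversely, let $P\leq_T\emptyset'$ be the limit of uniformly computable predicates $P_s$. The predicate
\[
P^*(\bar k,w)\iff(\exists s\geq|w|)(\forall v\sqsubseteq w)\,P_s(\bar k,v)
\]
is c.e., and $(\forall j)P(\bar k,X\restr j)$ is equivalent to $(\forall j)P^*(\bar k,X\restr j)$. An innermost existential quantifier is handled by complementation.
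\end{proof}

\subsection{Hierarchies over a Base}

To measure the complexity of sets of dimensions we use Selivanov's version of the Borel hierarchy \cite{Sel}, which is suited to one-sided topologies. A \emph{base} on a set $S$ is an indexed family $\cG=(G_i)_{i\in\N}$ of subsets that covers $S$. For $v\in\N^{<\N}$, let $G_v=\bigcap_{j<|v|}G_{v(j)}$, with $G_\lambda=S$.

\begin{definition}
Let $Y$ be an oracle.
\begin{itemize}
\item $\Sigma_1(\cG,Y)$ consists of the sets $\bigcup_{v\in W}G_v$, where $W$ is $Y$-c.e.
\item $\Sigma_{n+1}(\cG,Y)$ consists of the sets $\bigcup_{(i,j)\in W}(P_i\setminus P_j)$, where $W$ is $Y$-c.e.\ and $P_i$ is the $\Sigma_n(\cG,Y)$ set with index $i$.
\end{itemize}
In both cases an index of $W$ serves as an index of the set. The complements of the $\Sigma_n(\cG,Y)$ sets form $\Pi_n(\cG,Y)$.
\end{definition}

A \emph{name} of $x\in S$ is a function $u\in\N^\N$ whose range is $\{i\mid x\in G_i\}$. The next lemma is known, and we include its short proof.

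\begin{lemma}[Callard and Hoyrup \cite{CH}; see also \cite{SR,dB}]\label{le:names}
Let $A\subseteq S$, and let $\cY\subseteq\N^\N$ be $\Sigma^0_n(Y)$. Suppose that $x\in A\iff u\in\cY$ whenever $u$ is a name of $x$. Then $A\in\Sigma_n(\cG,Y)$.
\end{lemma}

\begin{proof}
For $x\in S$, let $\cN_x$ be the Polish space $\{i\mid x\in G_i\}^\N$. The names of $x$ form a dense $G_\delta$ subset of $\cN_x$, and the cylinder $[v]$ meets $\cN_x$ if and only if $x\in G_v$. For any $\cY\in\Sigma^0_n(Y)$, put
\[
\cY^v=\{x\mid \cY\cap[v]\cap\cN_x\text{ is nonmeager in }\cN_x\}.
\]
We show by induction that $\cY^v\in\Sigma_n(\cG,Y)$, uniformly in $v$ and in an index of $\cY$. If $\cY=\bigcup_{w\in W}[w]$, then $\cY^v$ is the union of the sets $G_{w'}$ such that $w'$ extends both $v$ and a member of $W$. If $\cY=\bigcup_i(\N^\N\setminus\cY_i)$ with the $\cY_i$ uniformly $\Sigma^0_n(Y)$, then the Baire property gives
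\[
\cY^v=\bigcup_i\bigcup_{w\sqsupseteq v}(G_w\setminus\cY_i^w).
\]
This completes the induction. For the class $\cY$ in the statement, $A=\cY^\lambda$.
\end{proof}

\begin{lemma}\label{le:transfer}
Let $f$ map $\Cant$, or a $\Pi^0_1$ subset of $\N^\N$, into $S$. Let $A\subseteq S$ and $n,k\geq1$.
\begin{enumerate}
\item Suppose that the classes $f^{-1}(G_i)$ are uniformly $\Sigma^0_{k+1}(Z)$. If $A\in\Sigma_n(\cG,Z^{(k)})$, then $f^{-1}(A)\in\Sigma^0_{n+k}(Z)$.
\item Suppose that one algorithm, given $Z^{(k)}$ and any name $u$ of any $x\in S$, computes $(X_u\oplus Z)^{(k)}$ for some $X_u$ with $f(X_u)=x$. If $f^{-1}(A)\in\Sigma^0_{n+k}(Z)$, then $A\in\Sigma_n(\cG,Z^{(k)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows by induction on $n$, uniformly in indices, because the $Z^{(k)}$-c.e.\ sets are $\Sigma^0_{k+1}(Z)$. For part 2, apply \eqref{eq:normal} to $f^{-1}(A)$ and substitute the algorithm into the resulting $\Sigma^0_n$ formula. This gives a $\Sigma^0_n(Z^{(k)})$ class that contains a name of $x$ exactly when $x\in A$, so Lemma~\ref{le:names} applies.
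\end{proof}

We use four bases, each with its natural indexing. Let $V^Z_e$ be the $e$th $\Sigma^0_2(Z)$ set of rationals, and let
\[
O^Z_e=\{(a,b)\in\D\mid(\exists p\in V^Z_e)\ p<a\}.
\]
\begin{itemize}
\item $\cL$ consists of the sets $\{a\in[0,1]\mid a>p\}$.
\item $\cU$ consists of the sets $\{b\in[0,1]\mid b<q\}$.
\item $\cI$ consists of the sets $\{(a,b)\in\D\mid a>p\}$ and $\{(a,b)\in\D\mid b<q\}$.
\item $\cJ^Z$ consists of the sets $O^Z_e$, their complements in $\D$, and the sets $\{(a,b)\in\D\mid b<q\}$.
\end{itemize}

\section{Classification of the Dimension Classes}\label{sec:class}

\begin{theorem}\label{th:main}
Let $A\subseteq\D$, let $Z$ be any oracle, and let $n\geq1$.
\begin{enumerate}
\item If $Z\geq_T\emptyset'$, then
\[
\delta^{-1}(A)\in\Sigma^0_{n+1}(Z)\iff A\in\Sigma_n(\cI,Z').
\]
\item If $Z\not\geq_T\emptyset'$, then
\[
\delta^{-1}(A)\in\Sigma^0_{n+2}(Z)\iff A\in\Sigma_n(\cJ^Z,Z'').
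\]
\end{enumerate}
\end{theorem}

Part 1 covers the Borel hierarchy and the intermediate hierarchy, and part 2 with $Z=\emptyset$ covers the arithmetical hierarchy. The bottom levels, which the theorem omits, are described in Proposition~\ref{prop:low}.

The upper bounds are immediate. By \eqref{eq:K},
\begin{align*}
\dim(X)>p&\iff(\exists t>p)(\exists m)(\forall j\geq m)\ K(X\restr j)\geq tj,\\
\Dim(X)<q&\iff(\exists t<q)(\exists m)(\forall j\geq m)\ K(X\restr j)\leq tj.
\end{align*}
The first condition is $\Sigma^0_2$. The second is $\Sigma^0_3$ and also $\Sigma^0_2(\emptyset')$. So the $\delta$-preimages of the sets in $\cJ^Z$ are uniformly $\Sigma^0_3(Z)$, and those of the sets in $\cI$ are uniformly $\Sigma^0_2(Z)$ when $Z\geq_T\emptyset'$. Lemma~\ref{le:transfer}(1) now gives both implications from right to left. The converses are Theorems~\ref{th:single} and~\ref{th:double}.

\subsection{Measure Methods}

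Let $\cR=\prod_{j\geq1}\{0,\frac1j,\frac2j,\dots,1\}$, coded as a $\Pi^0_1$ subset of $\N^\N$. For $y\in\cR$, put
\[
\ell(y)=(\liminf_j y_j,\ \limsup_j y_j)\in\D.
\]
We first replace $\delta$ by $\ell$. The argument combines dilution, as in \cite{Lutz,HLT}, with the classical fact that measure quantifiers preserve arithmetical levels \cite{Kechris}.

\begin{lemma}\label{le:measure}
Let $m\geq1$. If $\delta^{-1}(A)\in\Sigma^0_m(Z)$, then $\ell^{-1}(A)\in\Sigma^0_m(Z)$.
\end{lemma}

\begin{proof}
Let $M_0=0$, and let $M_j=2^{j^2}$ for $j\geq1$. For $y\in\cR$, define
\[
D_y=\bigcup_{j\geq1}\{n\mid M_{j-1}\leq n<M_j\text{ and }(n\bmod j)<jy_j\},\qquad d_y(n)=|D_y\cap[0,n)|.
\]
For $M_{j-1}\leq n\leq M_j$ we have
\[
|d_y(n)-d_y(M_{j-1})-y_j(n-M_{j-1})|\leq j .
\]
Hence $d_y(M_j)/M_j=y_j+o(1)$, and $d_y(n)/n$ is within $o(1)$ of a convex combination of $y_{j-1}$ and $y_j$. So the lower and upper limits of $d_y(n)/n$ are the coordinates of $\ell(y)$.

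For $R\in\Cant$, the string $w_n=(R\cap D_y)\restr n$ is determined by $n$, by $y_1,\dots,y_j$, and by $d_y(n)$ further bits. As $j=O(\sqrt{\log n})$, we get $K(w_n)\leq d_y(n)+o(n)$. If $R$ is chosen at random, $w_n$ is uniformly distributed on $2^{d_y(n)}$ strings, so $K(w_n)\leq d_y(n)-\sqrt n$ has probability at most $2^{-\sqrt n}$. By the Borel--Cantelli lemma, $\delta(R\cap D_y)=\ell(y)$ for almost every $R$. Therefore
\[
\ell(y)\in A\iff\mu\{R\mid R\cap D_y\in\delta^{-1}(A)\}>\tfrac12 .
\]

It remains to see that if $\cX\subseteq\cR\times\Cant$ is $\Sigma^0_m(Z)$, then so is the relation $\mu(\cX_y)>t$, uniformly, where $\cX_y$ is the section at $y$. This is clear for $m=1$. For $m>1$, write $\cX$ as an increasing union of the complements of uniformly $\Sigma^0_{m-1}(Z)$ classes $\cY^i$. Then $\mu(\cX_y)>t$ if and only if $\mu(\cY^i_y)\leq1-r$ for some $i$ and some $r>t$, and induction applies.
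\end{proof}

\begin{theorem}\label{th:single}
For every oracle $Z$ and $n\geq1$, if $\delta^{-1}(A)\in\Sigma^0_{n+1}(Z)$, then $A\in\Sigma_n(\cI,Z')$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{le:measure} and~\ref{le:transfer}(2), it suffices to compute, from $Z'$ and an $\cI$-name of $(a,b)$, the jump $(y\oplus Z)'$ of some $y$ with $\ell(y)=(a,b)$.

The name yields a nondecreasing sequence $p_s<a$ with limit $a$ and a nonincreasing sequence $q_s>b$ with limit $b$. Call a value of $y_j$ \emph{$s$-allowed} if it lies in $[p_s-\frac1j,\,q_s+\frac1j]$. The least $s$-allowed value exists and is at most $a$, and the greatest is at least $b$. Every $(s+1)$-allowed value is $s$-allowed.

We build $y$ by finite extensions. At stage $s$, ask $Z'$ whether the current initial segment has a finite extension by $s$-allowed values that makes the $s$th machine, with oracle $y\oplus Z$, halt on input $s$. If so, adopt the first such extension. In either case append two more terms, first a least and then a greatest $s$-allowed value.

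All terms added from stage $s$ on are $s$-allowed. So the answer at stage $s$ tells whether $s\in(y\oplus Z)'$, and also $\liminf y_j\geq a$ and $\limsup y_j\leq b$. The appended terms give the reverse inequalities.
\end{proof}

\subsection{Bushy Trees}

Let $N_j=j(j+1)/2$. A \emph{node of level $j$} is a string of length $N_j$. The \emph{children} of a node of level $j-1$ are its $2^j$ extensions of level $j$, and $\rho^-$ denotes the parent of $\rho$. If $N_j\leq n\leq N_{j+1}$, then $K(X\restr n)$ and $K(X\restr N_j)$ differ by $O(j)$. So the limits in \eqref{eq:K} may be taken along nodes.

For $p\leq1$, put $p^+=\max(p,0)$ and $k_p(j)=\lceil p^+j\rceil$. Negative $p$ are allowed so that dimension $0$ needs no separate treatment. Throughout, $0<\eps\leq1$.

\begin{definition}
Let $H$ be a set of children of a node $\tau$ of level $j-1$. We call $H$ \emph{standard} if $H=\{\tau w0^{j-k}\mid w\in\{0,1\}^k\}$ for some $k\leq j$. We call $H$ \emph{$\eps$-simple} if it is standard or $K(H\mid\tau)\leq\eps\sqrt j$, where $H$ is coded as a finite list.

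A \emph{$p$-tree with root $\sigma$} is a finite set of nodes extending $\sigma$ that contains $\sigma$ and the parent of each of its other members, and in which every nonleaf of level $j-1$ has exactly $2^{k_p(j)}$ children. It is a \emph{$(p,\eps)$-tree} if all these sets of children are $\eps$-simple.

A node $\tau\sqsupseteq\sigma$ is a \emph{$q$-extension} of the node $\sigma$ if each node $\rho$ with $\sigma\sqsubset\rho\sqsubseteq\tau$ belongs to a $1$-simple set of at most $2^{k_q(j)}$ children of $\rho^-$, where $j$ is the level of $\rho$.
\end{definition}

A standard set has $K(H\mid\tau)=O(\log(j+1))$. The \emph{standard $p$-tree from $\sigma$ to level $l$} is the $p$-tree with root $\sigma$ whose sets of children are standard and whose leaves all have level $l$. It is a $(p,\eps)$-tree for every $\eps$.

Being a $q$-extension is a transitive c.e.\ relation, and it is preserved when $q$ increases. Every node of a $(p,\eps)$-tree is a $p$-extension of the root.

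\begin{lemma}\label{le:cost}
For fixed $\sigma$ and $q$, every $q$-extension $\tau$ of $\sigma$ satisfies $K(\tau)\leq q^+|\tau|+o(|\tau|)$, with an error term depending only on $|\tau|$.
\end{lemma}

\begin{proof}
A node $\rho$ of level $i$ with $\sigma\sqsubset\rho\sqsubseteq\tau$ can be described from $\rho^-$ by giving a $1$-simple set and a position in it. Thus $K(\rho\mid\rho^-)\leq q^+i+O(\sqrt i)$. If $\tau$ has level $j$, concatenating these descriptions gives $K(\tau)\leq q^+N_j+O(j^{3/2})$.
\end{proof}

A node or sequence \emph{meets} a set $B$ of strings if it has a prefix in $B$. We say that $B$ is \emph{$(p,\eps)$-big above $\sigma$} if there is a $(p,\eps)$-tree with root $\sigma$ all of whose leaves meet $B$. Otherwise $B$ is \emph{$(p,\eps)$-small above $\sigma$}. For $Z$-c.e.\ sets $B$, bigness is uniformly $\Sigma^0_1(Z)$. The usual concatenation and closure properties \cite{KM} survive the restriction to simple sets.

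\begin{lemma}\label{le:basic}
Let $B$ be $(p,\eps)$-small above $\sigma$.
\begin{enumerate}
\item The node $\sigma$ does not meet $B$.
\item Every $(p,\eps)$-tree with root $\sigma$ has a leaf above which $B$ is $(p,\eps)$-small.
\item The set $\widehat B$ of nodes $\rho\sqsupseteq\sigma$ above which $B$ is $(p,\eps)$-big is $(p,\eps)$-small above $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, consider the tree $\{\sigma\}$. If 2 failed, attaching a witness of bigness to each leaf would show that $B$ is big above $\sigma$. If 3 failed, cutting each branch of a witnessing tree at its first node in $\widehat B$ would give a counterexample to 2.
\end{proof}

To bound dimension from below we must avoid the uniformly c.e.\ sets
\[
C_{t,m}=\{\rho\mid \rho\text{ is a node of level at least $m$ and }K(\rho)<t|\rho|\}.
\]

\begin{lemma}\label{le:kraft}
Let $t<r\leq1$, $m>l$, and $(r-t)N_m>N_l$. Then every $r$-tree whose root has level $l$ has a leaf that does not meet $C_{t,m}$.
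\end{lemma}

\begin{proof}
If $t\leq0$, then $C_{t,m}$ is empty. Let $t>0$, and suppose that all leaves meet $C_{t,m}$. Cut each branch at its first node in $C_{t,m}$. A uniform random walk from the root reaches a leaf $\rho$ of the cut tree with probability at most $2^{-r(|\rho|-N_l)}$. Summing over these leaves gives
\[
1\leq\sum_\rho2^{-r(|\rho|-N_l)}\leq2^{N_l-(r-t)N_m}\sum_\rho2^{-K(\rho)}<1,
\]
a contradiction.
\end{proof}

The next lemma is our substitute for the union lemma. The usual proof of that lemma passes to a subtree, but deleting the nodes made bad by $C_{t,m}$ need not leave simple sets of children. We delete only the nodes that look bad at the stage when some number $l$ enters $\emptyset'$, and these can be described using $l$. The timing argument is of the kind used by Martin \cite{Martin} to show that effectively simple sets are complete.

\begin{lemma}\label{le:key}
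Let $Z\not\geq_T\emptyset'$, and let $B$ be $Z$-c.e.\ and $(p,\eps)$-small above $\sigma$. If $\max(p,t)<p'\leq1$, then there are a $p$-extension $\tau$ of $\sigma$ and a number $m$ such that $B\cup C_{t,m}$ is $(p',\eps/2)$-small above $\tau$.
\end{lemma}

\begin{proof}
Suppose not. Fix $r$ with $\max(p,t)<r<p'$, and let $m(l)$ be the least $m>l$ with $(r-t)N_m>N_l$. For $l$ at least the level of $\sigma$, let $S_l$ be the standard $p$-tree from $\sigma$ to level $l$.

By assumption, each leaf $\tau$ of $S_l$ is the root of a $(p',\eps/2)$-tree $T_\tau$ whose leaves all meet $B\cup C_{t,m(l)}$. Using $Z$ we can find these finitely many trees. We can also find a stage $g(l)$ such that each of their leaves meets $B$ or meets the part of $C_{t,m(l)}$ enumerated by stage $g(l)$. Since $g\leq_T Z$ and $Z\not\geq_T\emptyset'$, infinitely many $l$ enter $\emptyset'$ after stage $g(l)$. Take a large such $l$.

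Let $F$ be the finite part of $C_{t,m(l)}$ enumerated by the stage at which $l$ enters $\emptyset'$. Then $F$ can be computed from $l$ with no oracle, and every leaf of every $T_\tau$ meets $B\cup F$. Call a node \emph{unsafe} if it is the root of an $r$-tree, simple or not, whose leaves all meet $F$. Call it \emph{safe} otherwise. Safety is decidable from $F$, since the trees may be cut off at the highest level occurring in $F$. We have:
\begin{enumerate}
\item[(i)] every node of level $l$ is safe, by Lemma~\ref{le:kraft};
\item[(ii)] a safe node does not meet $F$;
\item[(iii)] a safe node of level $j-1$ has fewer than $2^{k_r(j)}$ unsafe children, since otherwise their witnessing trees could be joined.
\end{enumerate}
For $j>l$ we also have
\begin{equation}\label{eq:count}
2^{k_{p'}(j)}-\bigl(2^{k_r(j)}-1\bigr)\geq2^{k_p(j)}.
\end{equation}
Indeed, if $r\leq0$, then $k_r(j)=k_p(j)=0$. If $r>0$, then $k_{p'}(j)>k_r(j)\geq k_p(j)$, provided that $l\geq1/(p'-r)$.

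We now thin each $T_\tau$, starting from its root, which is safe by (i). At a retained nonleaf $\rho$ of level $j-1$, let $H$ be the set of its children in $T_\tau$, and retain the set $H'$ of the lexicographically first $2^{k_p(j)}$ safe members of $H$. There are enough of them by (iii) and \eqref{eq:count}. The result is a $p$-tree $T'_\tau$ whose leaves are safe leaves of $T_\tau$. By (ii), they all meet $B$.

The set $H'$ is computable from $\rho$, $H$, and $l$, by an algorithm that depends only on $p$, $r$, and $t$. Since $l<j$ and $H$ is $(\eps/2)$-simple,
\[
K(H'\mid\rho)\leq K(H\mid\rho)+O(\log j)\leq\tfrac{\eps}{2}\sqrt j+O(\log j),
\]
with constants independent of $l$, $\tau$, and $\rho$. For large $l$ this is at most $\eps\sqrt j$ for all $j>l$, so each $T'_\tau$ is a $(p,\eps)$-tree. Attaching these trees to the leaves of $S_l$ shows that $B$ is $(p,\eps)$-big above $\sigma$, a contradiction.
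\end{proof}

We can also make the complexity rise temporarily, without changing $p$.

\begin{lemma}\label{le:peak}
Let $Z$ and $B$ be as in Lemma~\ref{le:key}, and let $\max(p,t)<q\leq1$. Then $\sigma$ has arbitrarily long $q$-extensions $\rho$ such that $K(\rho)\geq t|\rho|$ and $B$ is $(p,\eps)$-small above $\rho$.
\end{lemma}

\begin{proof}
The set $\widehat B$ of Lemma~\ref{le:basic}(3) is $Z$-c.e.\ and $(p,\eps)$-small above $\sigma$. By Lemma~\ref{le:key}, some $\widehat B\cup C_{t,m}$ is $(q,\eps/2)$-small above a $p$-extension $\tau$ of $\sigma$. So the standard $q$-tree from $\tau$ to any sufficiently high level $l\geq m$ has a leaf $\rho$ that lies in neither $\widehat B$ nor $C_{t,m}$. This $\rho$ is as required.
\end{proof}

\subsection{Double Jump Inversion}

\begin{theorem}\label{th:double}
Let $Z\not\geq_T\emptyset'$. There is an algorithm that, given $Z''$ and a $\cJ^Z$-name of $(a,b)\in\D$, computes $(X\oplus Z)''$ for some $X$ with $\dim(X)=a$ and $\Dim(X)=b$. Hence, for $n\geq1$, if $\delta^{-1}(A)\in\Sigma^0_{n+2}(Z)$, then $A\in\Sigma_n(\cJ^Z,Z'')$.
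\end{theorem}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{le:transfer}(2).

For each $e$, the name lists exactly one of $O^Z_e$ and its complement. So we can decide whether a given $\Sigma^0_2(Z)$ set of rationals has a member below $a$. In particular, we can decide whether $p<a$. The name also yields a sequence $t_s<a$ with limit $a$ and a sequence $1\geq q_0\geq q_1\geq\cdots$ with limit $b$. Fix uniformly $Z$-c.e.\ sets of strings $U_{e,i}$ such that, for all $X$,
\begin{equation}\label{eq:jump}
e\in(X\oplus Z)''\iff(\exists i)\ X\text{ does not meet }U_{e,i}.
\end{equation}

A \emph{condition} is a tuple $(\sigma,B,p,\eps)$ in which $p<a$ and $B$ is a $Z$-c.e.\ set, given by an index, that is $(p,\eps)$-small above the node $\sigma$. We begin with $(\lambda,\emptyset,-1,1)$. Let $\sigma_s$ and $B_s$ be the first two components at the start of stage $s$. During stage $s$ the set $B$ only grows, and $\sigma$ is replaced only by $q_s$-extensions. Note that $p<a\leq b\leq q_s$, so every $p$-extension is a $q_s$-extension. Stage $s$ has five substages, and in each of them $(\sigma,B,p,\eps)$ denotes the current condition.

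\emph{Substage (a).} Let $W_s$ be the set of rationals $p'\leq1$ for which there are $i$, $\eps'$, and a $q_s$-extension $\tau$ of $\sigma_s$ such that $B_s\cup U_{s,i}$ is $(p',\eps')$-small above $\tau$. This set is $\Sigma^0_2(Z)$, and we can compute an index for it. Ask whether it has a member $p'<a$. If so, find one together with its witnesses, pass to $(\tau,B_s\cup U_{s,i},p',\eps')$, and output $1$ as bit $s$. If not, keep the condition and output $0$.

\emph{Substage (b).} Treat in turn each pair $e,i\leq s$ such that bit $e$ of the output is $0$. The current $\sigma$ is a $q_e$-extension of $\sigma_e$, and $p\notin W_e$ because $p<a$. So there is a $(p,\eps)$-tree with root $\sigma$ whose leaves all meet $B_e\cup U_{e,i}$. By Lemma~\ref{le:basic}(2), $B$ is $(p,\eps)$-small above one of its leaves. That leaf does not meet $B_e\subseteq B$, so it meets $U_{e,i}$. Replace $\sigma$ by it.

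\emph{Substage (c).} Choose $p'$ with $\max(p,t_s)<p'<a$. By Lemma~\ref{le:key}, we may pass to a condition $(\tau,B\cup C_{t_s,m},p',\eps/2)$ in which $\tau$ is a $p$-extension of $\sigma$.

\emph{Substage (d).} Replace $\sigma$ by a $p$-extension $\tau$ of level at least $s$ such that $B$ is $(p,\eps)$-small above $\tau$ and $K(\tau)\leq(p^+ +2^{-s})|\tau|$. Such a node exists by Lemmas~\ref{le:basic}(2) and~\ref{le:cost}, applied to a tall standard $p$-tree.

\emph{Substage (e).} Replace $\sigma$ by a $q_s$-extension $\rho$ such that $B$ is $(p,\eps)$-small above $\rho$ and $K(\rho)\geq(q_s-2^{-s})|\rho|$. Such a node exists by Lemma~\ref{le:peak}.

This concludes the construction. Each search is for a finite object that has been shown to exist and whose defining property is decidable from $Z''$ and the name. So the construction is effective in these oracles.

Let $X=\bigcup_s\sigma_s$, which is infinite by (d). By Lemma~\ref{le:basic}(1), $X$ meets none of the sets $B_s$. If bit $e$ of the output is $1$, then some $U_{e,i}$ is contained in $B_{e+1}$, so $X$ does not meet it. If bit $e$ is $0$, then $X$ meets every $U_{e,i}$ by (b). By \eqref{eq:jump}, the output is $(X\oplus Z)''$.

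By (c), $\dim(X)\geq t_s$ for all $s$. By (d), $\dim(X)\leq a$, since $p^+\leq a$ in every condition. Thus $\dim(X)=a$. Every node of $X$ beyond $\sigma_s$ is a $q_s$-extension of $\sigma_s$, so $\Dim(X)\leq q_s$ for all $s$ by Lemma~\ref{le:cost}. By (e), $\Dim(X)\geq b$. Thus $\Dim(X)=b$.
\end{proof}

The proof of Theorem~\ref{th:main} is now complete.

\subsection{The Classes $\DIM^\alpha$ and $\DIMstr^\alpha$}

The classification is simpler when only one dimension is involved.

\begin{corollary}\label{cor:one}
Let $E\subseteq[0,1]$ and $n\geq1$.
\begin{enumerate}
\item For every $Z$: \ $\DIM^E\in\Sigma^0_{n+1}(Z)\iff E\in\Sigma_n(\cL,Z')$.
\item For $Z\geq_T\emptyset'$: \ $\DIMstr^E\in\Sigma^0_{n+1}(Z)\iff E\in\Sigma_n(\cU,Z')$.
\item For $Z\not\geq_T\emptyset'$: \ $\DIMstr^E\in\Sigma^0_{n+2}(Z)\iff E\in\Sigma_n(\cU,Z'')$.
\end{enumerate}
In particular, $\DIMstr^E\in\Sigma^0_{n+2}$ if and only if $\DIMstr^E\in\Sigma^0_{n+1}(\emptyset')$.
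\end{corollary}

\begin{proof}
Lemma~\ref{le:transfer}(1) gives the implications from right to left. For the converse in 1, apply Theorem~\ref{th:single} to $\{(a,b)\in\D\mid a\in E\}$ and restrict to the edge $b=1$. On this edge each set $\{b<q\}$ is decidably empty or full, so $\cI$ reduces to $\cL$. For 2 and 3, apply Theorem~\ref{th:main} to $\{(a,b)\in\D\mid b\in E\}$ and restrict to the edge $a=0$. There each of the sets $\{a>p\}$ and $O^Z_e$ is empty or full. We can decide which, using $Z''$ in the case of $O^Z_e$, so both bases reduce to $\cU$. The last statement compares 2 for $Z=\emptyset'$ with 3 for $Z=\emptyset$.
\end{proof}

We will use the following observation twice. For fixed $a$ and any $Y$,
\begin{equation}\label{eq:section}
\text{the section $\{b\mid(a,b)\in P\}$ of a set $P\in\Sigma_1(\cJ^Z,Y)$ is an open initial segment of $[a,1]$.}
\end{equation}

\begin{proposition}\label{prop:low}
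The class $\delta^{-1}(A)$ is open only if $A=\emptyset$ or $A=\D$. If $Z\not\geq_T\emptyset'$, then $\delta^{-1}(A)\in\Sigma^0_2(Z)$ if and only if $A=O^Z_e$ for some $e$.
\end{proposition}

\begin{proof}
The map $\delta$ is onto $\D$ by Theorem~\ref{th:double}, and it is unaffected by changing finitely many bits. This gives the first statement. Each $\delta^{-1}(O^Z_e)$ is $\Sigma^0_2(Z)$. Conversely, if $\delta^{-1}(A)\in\Sigma^0_2(Z)$, then $A$ and its complement are both in $\Sigma_1(\cJ^Z,Z'')$ by Theorem~\ref{th:main}. By \eqref{eq:section}, membership of $(a,b)$ in $A$ then depends only on $a$. Now apply Corollary~\ref{cor:one}(1) with $n=1$.
\end{proof}

\begin{theorem}\label{th:lower}
Let $Z\not\geq_T\emptyset'$.
\begin{enumerate}
\item Suppose that $(\alpha,\beta)\in A$, $\beta<1$, and $(\alpha,\beta')\notin A$ for all $\beta'>\beta$. Then $\delta^{-1}(A)\notin\Sigma^0_4(Z)$.
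\item For every $\alpha\in[0,1)$, $\DIMstr^\alpha\notin\Sigma^0_4(Z)$. In particular, $\DIMstr^\alpha\notin\Pi^0_3(Z)$.
\item $\DIMstr^1\notin\Sigma^0_3(Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If 1 failed, Theorem~\ref{th:main} would give $P,Q\in\Sigma_1(\cJ^Z,Z'')$ with $(\alpha,\beta)\in P\setminus Q\subseteq A$. By \eqref{eq:section}, $(\alpha,\beta')\in P\setminus Q$ for all $\beta'$ slightly larger than $\beta$, contrary to hypothesis. Part 2 is part 1 at the point $(0,\alpha)$. Part 3 follows from Corollary~\ref{cor:one}(3), since $\{1\}$ is not an initial segment of $[0,1]$.
\end{proof}

This proves \eqref{eq:intro}. We next determine the values of $\alpha$ for which the lower bounds are attained.

\begin{theorem}\label{th:alpha}
Let $\alpha\in[0,1]$.
\begin{enumerate}
\item $\DIM^\alpha\in\Pi^0_3$ if and only if $\{\alpha\}\in\Pi_2(\cL,\emptyset')$. This holds for every $\Delta^0_3$-computable $\alpha$ and fails for some $\Delta^0_4$-computable $\alpha$.
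\item The conditions $\DIMstr^\alpha\in\Pi^0_4$, $\DIMstr^\alpha\in\Pi^0_3[\Sigma^0_1]$, and $\{\alpha\}\in\Pi_2(\cU,\emptyset'')$ are equivalent. They hold for every $\Delta^0_4$-computable $\alpha$ and fail for some $\Delta^0_5$-computable $\alpha$.
\item If $\alpha<1$ is $\Delta^0_4$-computable, then $\DIMstr^\alpha\in\Pi^0_3(Z)$ if and only if $Z\geq_T\emptyset'$. Likewise, $\DIMstr^1\in\Pi^0_2(Z)$ if and only if $Z\geq_T\emptyset'$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalences in 1 and 2 follow from Corollary~\ref{cor:one} and Proposition~\ref{prop:inter}. We have
\begin{align*}
\dim(X)\neq\alpha&\iff(\exists p)\,[\alpha<p<\dim(X)\ \text{ or }\ \dim(X)\leq p<\alpha],\\
\Dim(X)\neq\alpha&\iff(\exists q)\,[\Dim(X)<q<\alpha\ \text{ or }\ \alpha<q\leq\Dim(X)].
\end{align*}
The first condition is $\Sigma^0_3$ if $\alpha$ is $\Delta^0_3$-computable, and the second is $\Sigma^0_4$ if $\alpha$ is $\Delta^0_4$-computable.

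For the counterexamples, suppose that $\{\alpha\}$ is in $\Pi_2(\cL,Y)$ or $\Pi_2(\cU,Y)$. Then it is a null $\Pi^0_2(Y)$ set in the Euclidean topology, so it is a decreasing intersection of uniformly $\Sigma^0_1(Y)$ sets whose measures tend to $0$. From these, $Y'$ can select a Martin-L\"of test. So $\alpha$ is not Martin-L\"of random relative to $Y'$. But $Y''$ computes a real that is, namely Chaitin's $\Omega$ relative to $Y'$. Take $Y=\emptyset'$ for 1 and $Y=\emptyset''$ for 2.

Part 3 follows from part 2, Theorem~\ref{th:lower}, and the fact that $\Dim(X)<1$ is $\Sigma^0_2(\emptyset')$.
\end{proof}

The table collects the unrelativized results. The boldface lower bounds and the entries for $\DIM^0$ and $\DIM^1$ are from \cite{HLT}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
 & $\DIM^\alpha$ & $\DIMstr^\alpha$\\ \hline\hline
$\alpha=0$ & $\Pi^0_2-\bfSigma^0_2$ & $\Pi^0_4-\Sigma^0_4$\\ \hline
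$\alpha\in(0,1)\cap\Delta^0_3$ & $\Pi^0_3-\bfSigma^0_3$ & $\Pi^0_4-\Sigma^0_4$\\ \hline
$\alpha\in(0,1)\cap\Delta^0_4$ & not always $\Pi^0_3$ & $\Pi^0_4-\Sigma^0_4$\\ \hline
$\alpha=1$ & $\Pi^0_3-\bfSigma^0_3$ & $\Pi^0_3-\Sigma^0_3$\\ \hline
any $\alpha\in(0,1)$ & never $\bfSigma^0_3$; & never $\Sigma^0_4$;\\
 & $\Pi^0_3$ iff $\{\alpha\}\in\Pi_2(\cL,\emptyset')$ & $\Pi^0_4$ iff $\{\alpha\}\in\Pi_2(\cU,\emptyset'')$\\ \hline
\end{tabular}
\end{center}

\section{Further Dimension Classes}\label{sec:other}

The conditions on $\{\alpha\}$ in Theorem~\ref{th:alpha} do not force $\alpha$ to be arithmetical. We use the fact that for every computable ordinal $\xi$ there is a function $g\equiv_T\emptyset^{(\xi)}$ such that $\{g\}$ is a $\Pi^0_1$ subset of $\N^\N$ \cite{JM,Sacks}.

\begin{proposition}
For every computable ordinal $\xi$ there is a real $\alpha\equiv_T\emptyset^{(\xi)}$ such that $\DIM^\alpha\in\Pi^0_3$ and $\DIMstr^{1-\alpha}\in\Pi^0_4$. On the other hand, if $\DIM^\alpha$ or $\DIMstr^\alpha$ is arithmetical, then $\alpha$ is hyperarithmetical.
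\end{proposition}

\begin{proof}
Send $h\in\N^\N$ to the real whose binary digits after the point are $0^{h(0)}10^{h(1)}1\cdots$. This is a degree-preserving bijection onto $(0,1]$. It maps each cylinder onto an interval $(p,q]$ with dyadic endpoints, effectively. Let $\alpha$ be the image of the function $g$ above. Then $[0,1]\setminus\{\alpha\}$ is the union of $\{0\}$ and a c.e.\ family of intervals $(p,q]$. So $\{\alpha\}\in\Pi_2(\cL,\emptyset)$, and by reflection $\{1-\alpha\}\in\Pi_2(\cU,\emptyset)$. Theorem~\ref{th:alpha} gives the first statement.

If $\DIM^\alpha$ or $\DIMstr^\alpha$ is arithmetical, then $\{\alpha\}$ is an arithmetical set of reals by Corollary~\ref{cor:one}. The member of an arithmetical singleton is hyperarithmetical \cite{Sacks}.
\end{proof}

A sequence is \emph{regular} if its two dimensions are equal.

\begin{proposition}
The class of regular sequences is $\Pi^0_4$ but not $\Sigma^0_4$. The same holds for $\DIM^\alpha\cap\DIMstr^\beta$ whenever $0\leq\alpha\leq\beta<1$ are $\Delta^0_4$-computable.
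\end{proposition}

\begin{proof}
A sequence $X$ is not regular if and only if $\dim(X)\leq p<q\leq\Dim(X)$ for some $p$ and $q$, which is a $\Sigma^0_4$ condition. The two formulas in the proof of Theorem~\ref{th:alpha} show that $\DIM^\alpha\cap\DIMstr^\beta$ is $\Pi^0_4$. Theorem~\ref{th:lower}(1) gives both lower bounds.
\end{proof}

Finally, the classification applies just as easily at higher levels.

\begin{proposition}
The class of sequences of rational dimension is $\Sigma^0_4$ but not $\bfPi^0_4$. The class of sequences of rational strong dimension is $\Sigma^0_5$ but not $\Pi^0_5$.
\end{proposition}

\begin{proof}
The upper bounds hold because $\DIM^q$ is $\Pi^0_3$ and $\DIMstr^q$ is $\Pi^0_4$, uniformly in $q$. For the lower bounds, Corollary~\ref{cor:one} reduces the task to showing that the set of irrationals in $[0,1]$ is in neither $\Sigma_3(\cL,Y)$ nor $\Sigma_3(\cU,Y)$, for any $Y$.

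Suppose that it equals $\bigcup_i(P_i\setminus Q_i)$, with all $P_i$ and $Q_i$ at level $2$ of one of these hierarchies. Apart from the points $0$ and $1$, each $P_i$ and each $Q_i$ is a countable union of nondegenerate intervals. By the Baire category theorem, some $P_i\setminus Q_i$ is comeager in an open interval $J\subseteq(0,1)$. Then $Q_i$ is disjoint from $J$, and $P_i$ contains a nondegenerate subinterval of $J$. So $P_i\setminus Q_i$ contains a rational, a contradiction.
\end{proof}

\end{document}
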